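\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\veps}{\varepsilon}

\title[A short proof of the critical logarithmic gain]{A short proof of the logarithmic gain in critical $L^p$ bounds for eigenfunctions under nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair and Sogge showed that on a closed manifold of nonpositive curvature, the universal $L^p$ bound for eigenfunctions improves by a power of the logarithm of the frequency at the critical exponent $p_c=\frac{2(d+1)}{d-1}$. We give a short proof, which also yields the sharp powers found later by Huang and Sogge. It uses neither pseudodifferential cutoffs nor a bilinear restriction theorem. They are replaced by stationary phase for a signed sum of four distance functions on the universal cover.
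\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $d\geq 2$, and put $P=\sqrt{-\Delta_g}$. We study the $L^p$ norms of eigenfunctions,
\[
Pe_\lambda=\lambda e_\lambda,\qquad \|e_\lambda\|_{L^2(M)}=1,
\]
and of functions whose spectrum lies in a short interval near $\lambda$. For intervals of unit length, Sogge \cite{So88} proved that on every such manifold
\begin{equation}\label{sogge}
\|\mathbf 1_{[\lambda,\lambda+1]}(P)\|_{L^2(M)\to L^p(M)}\lesssim (1+\lambda)^{\delta(p,d)},\qquad \lambda\geq 0,\quad 2\leq p\leq p_c,
\end{equation}
where
\[
\delta(p,d)=\frac{d-1}{2}\Big(\frac12-\frac1p\Big),\qquad p_c=\frac{2(d+1)}{d-1},\qquad \delta(p_c,d)=\frac1{p_c}.
\]
The exponent $p_c$ is called critical. On the round sphere, the bound at $p_c$ is attained both by zonal harmonics and by Gaussian beams.

Under nonpositive curvature, one can shrink the interval to length $(\log\lambda)^{-1}$ and gain a power of $\log\lambda$ over the universal bounds. This is due to B\'erard \cite{Be} for $p=\infty$, to Hassell and Tacy \cite{HT} for $p>p_c$, and to Blair and Sogge \cite{BS18} for $2<p<p_c$. At $p_c$, Sogge \cite{So17} gained a power of $\log\log\lambda$, and Blair and Sogge \cite[Theorem 1.1]{BS19} gained a factor $(\log\lambda)^{-\veps_0}$ with a small $\veps_0>0$. Blair, Huang and Sogge \cite{BHS} simplified that proof and enlarged $\veps_0$. Huang and Sogge \cite{HS} obtained the sharp values: $1/p_c$ for nonpositive curvature and $1/2$ for negative curvature. Zhang \cite{Zh} recently extended these to manifolds without conjugate points and to Anosov geodesic flows, respectively.

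The proofs in \cite{BS19}, \cite{BHS}, \cite{HS}, \cite{Zh} share one framework. A function is split by pseudodifferential cutoffs at an angular scale depending on $\lambda$, and the pieces are estimated through microlocalized wave kernels. For $d\geq3$ they are then reassembled with Lee's bilinear oscillatory integral theorem \cite{Lee}, which rests on the induction on scales of Wolff \cite{Wo} and Tao \cite{Tao}. The proof below does without this framework. Apart from textbook material, it uses only \eqref{sogge} and the Hadamard parametrix with B\'erard's exponential bounds.

Fix a real, even $\rho\in\mathcal S(\RR)$ with $\rho(0)=1$ and $\supp\widehat\rho\subset[-\frac12,\frac12]$.

\begin{theorem}\label{T:main}
Let $(M,g)$ have nonpositive sectional curvatures and let $2<p\leq p_c$. There is $c_0>0$ such that
\begin{equation}\label{main}
\|\rho(T(\lambda-P))\|_{L^2(M)\to L^p(M)}\lesssim \lambda^{\delta(p,d)}\,T^{-\delta(p,d)},\qquad 1\leq T\leq c_0\log\lambda .
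\end{equation}
In particular, for $\lambda\geq2$ and $\veps_0=1/p_c$,
\begin{equation}\label{projector}
\|\mathbf 1_{[\lambda,\lambda+(\log\lambda)^{-1}]}(P)\|_{L^2(M)\to L^{p_c}(M)}\lesssim\frac{\lambda^{1/p_c}}{(\log\lambda)^{\veps_0}},
\end{equation}
and $\|e_\lambda\|_{L^{p_c}(M)}$ obeys the same bound. If the curvatures are negative, then \eqref{main} holds with $T^{-1/2}$ in place of $T^{-\delta(p,d)}$, and \eqref{projector} holds with $\veps_0=1/2$.
\end{theorem}

To deduce \eqref{projector} for large $\lambda$, take $T=c_0\log\lambda$ with $c_0$ so small that $\rho\geq\frac12$ on $[-c_0,0]$. For bounded $\lambda$ it follows from \eqref{sogge}.

Here is the idea. After a $TT^*$ argument, we must bound the wave group averaged over each unit time interval. On the universal cover, the desired bound is immediate from the Riesz--Thorin theorem. The difficulty is that a wave on $M$ is a sum of exponentially many waves, one from each sheet of the cover. However, waves from distant sheets arrive from different directions, and we show that two such waves are seldom large at the same point. The sum is therefore controlled by its largest term, and the bound on the cover passes to $M$.

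The statement about two waves is an $L^2$ estimate for their product, Proposition \ref{P:fourth}. In the natural normalization, the trivial bound for the squared norm is $\lambda^{-\frac{d-1}2}$, and any power saving is enough. Expanding the square gives integrals in $x$ with phase
\[
\Theta(x,y_1)+\Theta(x,y_2)-\Theta(x,y_3)-\Theta(x,y_4),
\]
where $\Theta$ is the distance function. If the Hessian is nondegenerate, stationary phase gives $\lambda^{-\frac d2}$. The Hessian is rarely degenerate, because it strictly decreases as $y_1$ and $y_2$ recede from $x$ along two transversal rays.

Several steps are borrowed. The lift to the cover is B\'erard's, and the use of comparison theorems to bound the leading amplitude is due to Sogge and Zelditch \cite{SZ}. Splitting by height comes from \cite{So17}, following Bourgain \cite{Bo}, and from \cite{BHS}. The interpolation in \eqref{cover} is modeled on the $\ell^pL^p$ argument of \cite{HS}, the closest earlier work, with sheets in place of microlocal cutoffs. Lemma \ref{L:sheets} is the simplest form of the dichotomy of Bourgain and Guth \cite{BG}. The three lemmas of \S\ref{SS:lemmas} are classical. What appears to be new is the decomposition of the estimate by sheets and the elementary proof of Proposition \ref{P:fourth}.

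\subsection*{Outline of the work}
Section \ref{S:review} recalls the wave kernel on the cover. Section \ref{S:proof} derives Theorem \ref{T:main} from Proposition \ref{P:fourth}, which is proved in \S\ref{S:fourth}. Section \ref{S:other} comments on the curvature hypothesis.

\begin{notation}
We write $A\lesssim B$ for $A\leq CB$, and $A\lessapprox B$ for $A\leq e^{CT}B$. The constant $C$ may depend on $(M,g)$, $\rho$ and $p$, but not on $\lambda$, on $T\geq 1$, or on the index $k$ below. We assume that $\lambda$ is large, as is forced by $1\leq T\leq c_0\log\lambda$ when $c_0$ is small. We set
\[
\mu:=\lambda^{\frac{d-1}2},\qquad\text{so that}\qquad \lambda^{2\delta(p,d)}=\mu^{1-\frac2p}.
\]
\end{notation}

\section{Review of the wave kernel on the universal cover}\label{S:review}

\subsection{Geometry and the Hadamard parametrix}\label{SS:facts}
Let $\tilde M$ be the universal cover with the lifted metric, distance $\Theta$, and $\tilde P=\sqrt{-\Delta_{\tilde g}}$. Let $\Gamma$ be the deck group. We identify $M$ with a bounded fundamental domain $D\subset\tilde M$. By the Cartan--Hadamard theorem, every $y\neq x$ has unique polar coordinates
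\[
y=\exp_x(s\omega),\qquad s=\Theta(x,y),\qquad \omega=\omega(x,y)=-\nabla_x\Theta(x,y).
\]
Define $\vartheta(x,y)>0$ by writing the Riemannian measure as $dy=s^{d-1}\vartheta^{-2}\,ds\,d\omega$. We use three standard facts. The first is Rauch's comparison theorem. For the other two see \cite{Be} and \cite[\S2.4, \S3.6]{So14}, as well as \cite[\S3]{BS18} and \cite[\S3, Appendix B]{Ke}.

\smallskip
\noindent(F1) We have $|\nabla_y\omega|\leq1/\Theta$ and $\vartheta\leq1$. If the curvatures are at most $-c^2<0$, then $\vartheta\leq(c\Theta/\sinh c\Theta)^{\frac{d-1}2}$.

\smallskip
\noindent(F2) For $R\geq1$, the map $\exp_x$ is $e^{CR}$-Lipschitz on the ball of radius $R$. In particular, balls of radius $R$ in $\tilde M$ have volume $\mathcal O(e^{C'R})$. Where $1\leq\Theta\leq R$, the covariant derivatives of $\Theta$ and $\vartheta$ of order $j$ in $(x,y)$ are $\mathcal O(e^{C_jR})$.

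\smallskip
\noindent(F3) The kernel of $\cos(t\tilde P)$ vanishes for $\Theta>|t|$. For a large fixed $N$ and all $t\geq1$,
\[
\cos(t\tilde P)(x,y)=\sum_{j=0}^N w_j(x,y)\,t\,\chi_+^{\,j-\frac{d+1}2}\big(t^2-\Theta^2\big)+\mathcal O(e^{Ct}).
\]
Here $\chi_+^z(s)=s_+^z/\Gamma(z+1)$ is the usual homogeneous distribution, $w_0$ is a constant multiple of $\vartheta$, and $|w_j|\lesssim e^{C\Theta}$.

\subsection{Unit time intervals}
Choose an even $\beta\in C_0^\infty((-1,1))$ with $\beta\geq0$ and $\sum_{k\in\mathbb Z}\beta(t-k)=1$. Put
\[
b_k(t)=\beta(t-k)\,\widehat{\rho^2}(t/T),\qquad W_k=\int b_k(t)e^{i\lambda t}\cos(tP)\,dt,
\]
and define $\tilde W_k$ in the same way from $\tilde P$. Then $W_{-k}=W_k^*$, and $W_k=0$ for $|k|>T+1$. By Fourier inversion,
\[
\rho^2(T(\lambda-P))+\rho^2(T(\lambda+P))=\frac1{\pi T}\sum_kW_k .
\]
The second operator on the left is nonnegative, so
\begin{equation}\label{TTstar}
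\|\rho(T(\lambda-P))h\|_{2}^2\lesssim\frac1T\sum_{0\leq k\leq T+1}|\langle W_kh,h\rangle| .
\end{equation}
Each derivative of $b_k$ is bounded uniformly in $k$ and $T$. Hence $W_k=m_k(P)$ and $\tilde W_k=m_k(\tilde P)$, where $|m_k(\tau)|\lesssim_N(1+|\lambda-\tau|)^{-N}$ for $\tau\geq0$ and every $N$. It follows that
\begin{equation}\label{easy}
\|W_k\|_{L^2\to L^2}+\|\tilde W_k\|_{L^2\to L^2}\lesssim1,\qquad |\langle W_kh,h\rangle|\lesssim\mu^{1-\frac2p}\|h\|_{p'}^2 .
\end{equation}
For the second bound, sum the dual form of \eqref{sogge} over unit spectral intervals.

Now let $4\leq k\leq T+1$. The kernel of $\tilde W_k$ vanishes for $\Theta>k+1$, and
\begin{equation}\label{kernel}
\big|\tilde W_k(x,y)-\mu\, e^{i\lambda\Theta(x,y)}a(x,y)\big|\lessapprox\mu\lambda^{-\frac12},\qquad a:=c_d\,\vartheta\,\Theta^{-\frac{d-1}2}b_k(\Theta).
\end{equation}
To see this, insert (F3), write $\chi_+^z(t^2-\Theta^2)=(t+\Theta)^z\chi_+^z(t-\Theta)$, and use
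\[
\int\chi_+^z(t-s)e^{i\lambda t}\psi(t)\,dt=e^{\frac{i\pi}2(z+1)}\lambda^{-z-1}e^{i\lambda s}\big(\psi(s)+\mathcal O(\lambda^{-1})\big),\qquad \psi\in C_0^\infty(\RR).
\]
The constant here is controlled by a Schwartz seminorm of $\psi(\cdot+s)$, which in our case is $\lessapprox1$. The term $j=0$ gives the main term, and all errors are $\lessapprox\mu\lambda^{-1}+1\lesssim\mu\lambda^{-1/2}$.

The amplitude $a$ is supported where $|\Theta-k|\leq1$. By (F2), its derivatives of any fixed order are $\lessapprox1$. By (F1),
\begin{equation}\label{eta}
|a|\lesssim\eta_k,\qquad \eta_k:=\begin{cases}(1+k)^{-\frac{d-1}2}&\text{for nonpositive curvature},\\ e^{-ck}\ \text{ with some }c>0&\text{for negative curvature}.\end{cases}
\end{equation}
We denote the main term of $\tilde W_k$ by
\[
Sh(x)=\mu\int_{\tilde M}e^{i\lambda\Theta(x,y)}a(x,y)h(y)\,dy .
\]

\section{The proof by summation over sheets}\label{S:proof}

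\subsection{Transversal waves}
Fix $4\leq k\leq T+1$, and let $\theta=e^{-C_1T}$ for a constant $C_1$ chosen in Lemma \ref{L:sheets}. For balls $Y_1,Y_2\subset\tilde M$ of radius at most $\frac14$, let $E(Y_1,Y_2)$ be the set of $x\in\tilde M$ such that
\begin{equation}\label{Edef}
|\Theta(x,y_j)-k|\leq2\quad(j=1,2),\qquad|\langle\omega(x,y_1),\omega(x,y_2)\rangle|\leq1-\theta
\end{equation}
for all $y_1\in Y_1$ and $y_2\in Y_2$. The following estimate is proved in \S\ref{S:fourth}.

\begin{proposition}\label{P:fourth}
There is $\kappa=\kappa(d)\in(0,1)$ with the following property. Let $\Lambda\geq1$, and for $j=1,2$ let $h_j$ be supported in $Y_j$, with $\|h_j\|_1\leq\Lambda/\mu$ and $\|h_j\|_2^2\leq\Lambda/\mu$. Then
\[
\int_{E(Y_1,Y_2)}|Sh_1\,Sh_2|^2\,dx\lessapprox\lambda^{-\kappa}\Lambda^4/\mu .
\]
\end{proposition}

Fix a radius $r_0\leq\frac14$ smaller than the injectivity radius of $M$, and suppose that $h$ is supported in a ball of radius $r_0$ in $M$. This ball lifts to disjoint balls $Y_\alpha=\alpha(Y_{\rm id})$, $\alpha\in\Gamma$. Let $h_\alpha$ be the lift of $h$ to $Y_\alpha$, extended by zero. Uniqueness and finite propagation speed for the wave equation give
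\begin{equation}\label{periodize}
W_kh(x)=\sum_\alpha\tilde W_kh_\alpha(x),\qquad x\in D.
\end{equation}
Here and below, $\alpha$ runs over the elements for which $Y_\alpha$ is within distance $k+1$ of $D$. By (F2), there are $\lessapprox1$ of them.

\begin{lemma}\label{L:sheets}
If $C_1$ is large enough, then for $x\in D$,
\[
\sum_\alpha|Sh_\alpha(x)|\lesssim\max_\alpha|Sh_\alpha(x)|+\sum_{\alpha,\alpha'}\mathbf 1_{E(Y_\alpha,Y_{\alpha'})}(x)\,|Sh_\alpha(x)\,Sh_{\alpha'}(x)|^{\frac12}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and discard the $\alpha$ with $Sh_\alpha(x)=0$. On each remaining $Y_\alpha$ we have $|\Theta(x,\cdot)-k|\leq2$. So by (F1), $\omega(x,\cdot)$ stays within $\frac18$ of its value at the center of $Y_\alpha$. Partition the unit sphere at $x$ into $\mathcal O(1)$ sets of diameter at most $\frac12$, and sort the $\alpha$ by the direction of the center. Within one class, any two directions $\omega(x,y)$, $\omega(x,y')$ then have positive inner product.

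In a given class, let $\alpha'$ maximize $|Sh_{\alpha'}(x)|$. Only $\mathcal O(1)$ of the balls $Y_\alpha$ are within distance $5$ of $Y_{\alpha'}$, and these contribute $\lesssim|Sh_{\alpha'}(x)|$. For any other $\alpha$ in the class, take $y=\exp_x(s\omega)\in Y_\alpha$ and $y'=\exp_x(s'\omega')\in Y_{\alpha'}$. By (F2),
\[
5\leq\Theta(y,y')\leq|s-s'|+e^{CT}|\omega-\omega'|\leq4+e^{CT}|\omega-\omega'| .
\]
Thus $0<\langle\omega,\omega'\rangle\leq1-\frac12e^{-2CT}$, and $x\in E(Y_\alpha,Y_{\alpha'})$ if $C_1\geq 2C+1$. Finally, $|Sh_\alpha(x)|\leq|Sh_\alpha(x)Sh_{\alpha'}(x)|^{1/2}$ by the choice of $\alpha'$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Put
\[
\Sigma=\sum_{0\leq k\leq T+1}\eta_k^{1-\frac2p}.
\]
Since $2\delta(p,d)<1$, we have $\Sigma\lesssim T^{1-2\delta(p,d)}$ for nonpositive curvature. For negative curvature, $\Sigma\lesssim1$. Note also that $\mu^{1-2/p}\mu^{-2/p'}=1/\mu$. By duality and homogeneity, it therefore suffices to prove that
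\begin{equation}\label{goal}
\|\rho(T(\lambda-P))h\|_2^2\lesssim\frac{\Sigma}{T\mu}\qquad\text{whenever}\quad\|h\|_{p'}^{p'}\leq\frac1\mu .
\end{equation}

Let $\Lambda=\lambda^{\kappa/16}$. After cutting $h$ into $\mathcal O(1)$ pieces, we may assume that it is supported in a ball of radius $r_0$, and that the nonzero values of $|h|$ all lie in one of the intervals $(0,\Lambda^{-1})$, $[\Lambda^{-1},\Lambda]$, $(\Lambda,\infty)$. We claim that for some $\veps=\veps(p,d)>0$,
\begin{equation}\label{claim}
|\langle W_kh,h\rangle|\lesssim\frac1\mu\Big(\eta_k^{1-\frac2p}+e^{CT}\lambda^{-\veps}\Big),\qquad0\leq k\leq T+1 .
\end{equation}
If $c_0$ is small, then $Te^{CT}\lambda^{-\veps}\leq1\leq\Sigma$, so \eqref{TTstar} and \eqref{claim} imply \eqref{goal}. For $k\leq3$, the claim is contained in \eqref{easy}. Let $k\geq4$.

\subsubsection{Small and large values}
If $|h|<\Lambda^{-1}$, then \eqref{easy} gives
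\[
|\langle W_kh,h\rangle|\lesssim\|h\|_2^2\leq\Lambda^{p'-2}/\mu .
\]
If $|h|>\Lambda$ wherever $h\neq0$, then $\|h\|_1\leq\Lambda^{1-p'}/\mu$, and \eqref{kernel} and \eqref{periodize} give
\[
|\langle W_kh,h\rangle|\lessapprox\mu\|h\|_1^2\leq\Lambda^{2-2p'}/\mu .
\]
Both bounds imply \eqref{claim}, because $1<p'<2$.

\subsubsection{Intermediate values}
In the remaining case, $\|h\|_q^q\leq\Lambda/\mu$ for all $1\leq q\leq2$. In particular, $|\tilde W_kh_\alpha-Sh_\alpha|\lessapprox\lambda^{-1/2}\Lambda$ by \eqref{kernel}. Hence \eqref{periodize} and Lemma \ref{L:sheets} show that on $D$,
\begin{equation}\label{pointwise}
|W_kh|\lesssim\max_\alpha|\tilde W_kh_\alpha|+\sum_{\alpha,\alpha'}\mathbf 1_{E(Y_\alpha,Y_{\alpha'})}|Sh_\alpha\,Sh_{\alpha'}|^{\frac12}+e^{CT}\lambda^{-\frac12}\Lambda .
\end{equation}
We integrate each of the three terms against $|h|$.

For the first, note that $\tilde W_kh_\alpha=(\tilde W_kh_{\rm id})\circ\alpha^{-1}$ and that the sets $\alpha^{-1}(D)$ are disjoint. Interpolate between the $L^2$ bound in \eqref{easy} and the $L^1\to L^\infty$ bound given by \eqref{kernel} and \eqref{eta}. This yields
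\begin{equation}\label{cover}
\begin{split}
\big\|\max_\alpha|\tilde W_kh_\alpha|\big\|_{L^p(D)}&\leq\|\tilde W_kh_{\rm id}\|_{L^p(\tilde M)}\\
&\lesssim\mu^{1-\frac2p}\big(\eta_k+e^{CT}\lambda^{-\frac12}\big)^{1-\frac2p}\|h\|_{p'} .
\end{split}
\end{equation}
By H\"older's inequality, the contribution of the first term is bounded by the right side of \eqref{claim}.

The second term has $\lessapprox1$ summands. By H\"older's inequality and Proposition \ref{P:fourth}, it contributes
\[
\lessapprox\big(\lambda^{-\kappa}\Lambda^4/\mu\big)^{\frac14}\|h\|_{4/3}\leq\lambda^{-\frac\kappa4}\Lambda^2/\mu=\lambda^{-\frac\kappa8}/\mu .
\]
The third contributes $\lessapprox\lambda^{-1/2}\Lambda^2/\mu$, which is smaller. This proves \eqref{claim}, and with it Theorem \ref{T:main}. \qed

\section{Stationary phase and the estimate for two waves}\label{S:fourth}

It remains to prove Proposition \ref{P:fourth}. Integrals in $x$ will be computed in normal coordinates on balls of radius at most $1$. Since $M$ is compact, the metric, its inverse, and their derivatives are uniformly bounded in these coordinates.

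\subsection{Three lemmas}\label{SS:lemmas}
We first record crude stationary phase bounds.

\begin{lemma}\label{L:phase}
Let $B\subset\RR^d$ be a ball of radius at most $1$, let $\psi\in C_0^\infty(B)$, and let $\phi\in C^\infty(B)$ be real. Suppose that $\psi$ and $\nabla\phi$ have $C^{d+2}(B)$ norms at most $A$, where $A\geq1$. Put $I=\int e^{i\tau\phi}\psi\,dx$ with $\tau>0$. Then, for some $N=N(d)$:
\begin{enumerate}
\item[(a)] if $|\nabla\phi|\geq1/A$ on $B$, then $|I|\lesssim A^N(1+\tau)^{-d-1}$;
\item[(b)] if $|\nabla\phi(x)-\nabla\phi(x')|\geq|x-x'|/A$ on $B$, then $|I|\lesssim A^N\tau^{-d/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate by parts $d+1$ times when $\tau\geq1$. For (b), write
\[
|I|^2=\iint e^{i\tau|z|\phi_z(x)}\psi(x+z)\overline{\psi(x)}\,dx\,dz,\qquad\phi_z(x)=\frac{\phi(x+z)-\phi(x)}{|z|}.
\]
On $B\cap(B-z)$, the gradient $\nabla\phi_z$ has length at least $1/A$ and $C^{d+1}$ norm $\mathcal O(A)$. The same integration by parts bounds the $x$ integral by a fixed power of $A$ times $C(1+\tau|z|)^{-d-1}$. Now integrate in $z$.
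\end{proof}

The next lemma is H\"ormander's $L^2$ argument \cite{Ho}. A similar gain on small balls is used in \cite{So17}.

\begin{lemma}\label{L:L2}
If $h$ is supported in a ball of radius $r\leq\frac12$ in $\tilde M$, then $\|Sh\|_{L^2(\tilde M)}^2\lessapprox r\|h\|_2^2$.
\end{lemma}

\begin{proof}
Fix $x_0\in\supp Sh$ and use polar coordinates $y=\exp_{x_0}(s\omega)$. On $\supp h$, the variable $s$ lies in a subinterval of $[k-2,k+2]$ of length at most $2r$. For such $s$ and $\omega\neq\omega'$, set
\[
\phi(x)=\frac{\Theta(x,\exp_{x_0}s\omega)-\Theta(x,\exp_{x_0}s\omega')}{|\omega-\omega'|}.
\]
Then $|\nabla\phi(x_0)|=1$, and by (F2) the derivatives of $\phi$ of any fixed order are $\lessapprox1$ on $B(x_0,1)$. Hence $|\nabla\phi|\geq\frac12$ on $B(x_0,2\sigma)$, where $\sigma=e^{-CT}$ with $C$ large. Let $\chi\geq0$ be a bump function adapted to this ball and equal to $1$ on $B(x_0,\sigma)$.

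Write $Sh=\int S_s[h(s,\cdot)]\,ds$, where $S_s$ denotes the integration in $\omega$. The density $s^{d-1}\vartheta^{-2}$ lies between $1$ and $e^{CT}$. By Lemma \ref{L:phase}(a), the kernel of $S_s^*\chi S_s$ is
\[
\lessapprox\lambda^{d-1}(1+\lambda|\omega-\omega'|)^{-d-1}.
\]
By Schur's test, $S_s:L^2(\mathbb S^{d-1})\to L^2(B(x_0,\sigma))$ has norm $\lessapprox1$. The Minkowski and Cauchy--Schwarz inequalities in $s$ now give the stated bound on $B(x_0,\sigma)$. By (F2), $\lessapprox1$ such balls cover $\supp Sh$.
\end{proof}

For fixed $x$, let $H(s,\omega)$ be the Hessian at $x$ of $\Theta(\cdot,\exp_xs\omega)$. In Euclidean space it is $(I-\omega\otimes\omega)/s$. Its monotonicity in $s$ is familiar from Green's construction of stable Jacobi fields \cite{Gr}.

\begin{lemma}\label{L:monotone}
For $1\leq s\leq T+4$ and $v\in T_x\tilde M$,
\[
\partial_sH(s,\omega)(v,v)\leq-e^{-CT}\big(|v|^2-\langle v,\omega\rangle^2\big).
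\]
\end{lemma}

\begin{proof}
Since $\omega$ is in the kernel of $H(s,\omega)$, we may assume $v\perp\omega$. Let $J_s$ be the Jacobi field along $t\mapsto\exp_x(t\omega)$ with $J_s(0)=v$ and $J_s(s)=0$. Then $H(s,\omega)(v,v)=-\langle J_s'(0),v\rangle$. The Wronskian $\langle J_s',J_u\rangle-\langle J_s,J_u'\rangle$ is independent of $t$. Evaluating it at $t=0$ and $t=u$ gives
\[
H(u,\omega)(v,v)-H(s,\omega)(v,v)=-\langle J_s(u),J_u'(u)\rangle .
\]
Divide by $u-s$ and let $u\to s$ to obtain $\partial_sH(s,\omega)(v,v)=-|J_s'(s)|^2$. Gronwall's inequality for the Jacobi equation, run backwards from $t=s$, gives $|v|\leq e^{Cs}|J_s'(s)|$.
\end{proof}

\subsection{Proof of Proposition \ref{P:fourth}}
Write $E=E(Y_1,Y_2)$, and let $r\leq\frac1{10}$ be a scale to be chosen at the end. Using a maximal $r$-separated subset $\{y_Q\}$ of $Y_j$, partition $Y_j$ into cells $Q\subset B(y_Q,r)$. Put $u_Q=S(\mathbf 1_Qh_j)$. The bound $|a|\lesssim1$ and Lemma \ref{L:L2} give
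\begin{equation}\label{cells}
\sum_Q\|u_Q\|_\infty\lesssim\Lambda,\qquad\sum_Q\|u_Q\|_2^2\lessapprox r\Lambda/\mu,
\end{equation}
where $Q$ runs over the cells of both balls.

Choose also a maximal $r$-separated subset $\{x_\nu\}$ of $E$. It has $\lessapprox r^{-d}$ elements. Take bump functions $\chi_\nu\geq0$ adapted to $B(x_\nu,2r)$ with $\mathbf 1_E\leq\sum_\nu\chi_\nu\lesssim1$. Then
\begin{equation}\label{expand}
\int_E|Sh_1\,Sh_2|^2\,dx\leq\sum_\nu\sum_{Q_1,\dots,Q_4}\Big|\int\chi_\nu\,u_{Q_1}u_{Q_2}\overline{u_{Q_3}u_{Q_4}}\,dx\Big|,
\end{equation}
where $Q_1,Q_3$ are cells of $Y_1$ and $Q_2,Q_4$ are cells of $Y_2$. When the definition of $S$ is inserted, the $x$ integral oscillates as $e^{i\lambda\Phi}$, with
\[
\Phi(x)=\Theta(x,y_1)+\Theta(x,y_2)-\Theta(x,y_3)-\Theta(x,y_4),\qquad y_i\in Q_i .
\]

For fixed $\nu$, work in normal coordinates at $x_\nu$. Write $y_Q=\exp_{x_\nu}(s_Q\omega_Q)$ and $H_Q=H(s_Q,\omega_Q)$, and set
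\[
\zeta=\omega_{Q_1}+\omega_{Q_2}-\omega_{Q_3}-\omega_{Q_4},\qquad\mathcal H=H_{Q_1}+H_{Q_2}-H_{Q_3}-H_{Q_4}.
\]
By (F2), there is $L=e^{CT}$ such that for all $x\in B(x_\nu,2r)$ and $y_i\in Q_i$,
\begin{equation}\label{frozen}
|\nabla\Phi(x)+\zeta|\leq Lr,\qquad\|\nabla^2\Phi(x)-\mathcal H\|\leq Lr .
\end{equation}
Call $(\nu,Q_1,\dots,Q_4)$ \emph{degenerate} if $|\zeta|\leq2Lr$ and $\mathcal H$ has an eigenvalue in $[-2Lr,2Lr]$.

\subsubsection{The nondegenerate terms}
If $|\zeta|>2Lr$, then $|\nabla\Phi|\geq r$ on $B(x_\nu,2r)$. If $\mathcal H$ has no eigenvalue in $[-2Lr,2Lr]$, then \eqref{frozen} shows that on this ball
\[
|\nabla\Phi(x)-\nabla\Phi(x')|\geq|\mathcal H(x-x')|-Lr|x-x'|\geq r|x-x'| .
\]
In either case Lemma \ref{L:phase} applies with $A\lessapprox r^{-d-2}$. Integrate in the $y_i$ and sum over the cells and over $\nu$. For some $N_0=N_0(d)\geq1$, the nondegenerate terms in \eqref{expand} contribute
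\begin{equation}\label{nondeg}
\lessapprox r^{-N_0}\lambda^{-\frac d2}\mu^4\|h_1\|_1^2\|h_2\|_1^2\leq r^{-N_0}\lambda^{-\frac12}\Lambda^4/\mu .
\end{equation}

\subsubsection{Counting the degenerate terms}
Fix $\nu,Q_3,Q_4$. Let $G(Q_1,Q_2)$ be $1$ if $(\nu,Q_1,\dots,Q_4)$ is degenerate and $0$ otherwise. We claim that
\begin{equation}\label{matrix}
\|G\|_{\ell^2\to\ell^2}\lessapprox r^{-\frac12}.
\end{equation}
Since $\|G\|^2$ is at most the largest row sum of $GG^t$, it suffices to fix a cell $Q_0$ of $Y_1$ and show that
\[
\mathcal P=\{(Q_1,Q_2):G(Q_0,Q_2)=G(Q_1,Q_2)=1\}
\]
has $\lessapprox r^{-1}$ elements. We may assume that $\mathcal P$ is nonempty.

The condition on $\zeta$ essentially fixes the two directions. Indeed, for a pair in $\mathcal P$, the vector $\omega_{Q_2}$ is within $2Lr$ of $\omega_{Q_3}+\omega_{Q_4}-\omega_{Q_0}$, and $\omega_{Q_1}$ is within $4Lr$ of $\omega_{Q_0}$. So if $\omega_1,\omega_2$ are the directions of one chosen pair in $\mathcal P$, then every pair in $\mathcal P$ satisfies
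\begin{equation}\label{directions}
|\omega_{Q_1}-\omega_1|+|\omega_{Q_2}-\omega_2|\lessapprox r .
\end{equation}

The condition on $\mathcal H$ restricts the two radii. For $(s_1,s_2)\in[k-3,k+3]^2$, put
\[
F(s_1,s_2)=H(s_1,\omega_1)+H(s_2,\omega_2)-H_{Q_3}-H_{Q_4}.
\]
To each pair in $\mathcal P$ attach the disc of radius $r$ about $(s_{Q_1},s_{Q_2})$. By (F2), $H$ has Lipschitz constant $\lessapprox1$ in $(s,\omega)$ on this range of $s$. Hence, by \eqref{directions}, all the discs lie in
\[
Z=\{(s_1,s_2):F(s_1,s_2)\text{ has an eigenvalue in }[-L'r,L'r]\}
\]
for some $L'\lessapprox1$. If the disc of $(Q_1,Q_2)$ contains $(s_1,s_2)$, then $y_{Q_j}$ is within distance $\lessapprox r$ of $\exp_{x_\nu}(s_j\omega_j)$ for $j=1,2$. The points $y_Q$ of each $Y_j$ are $r$-separated, so the discs have overlap $\lessapprox1$. Therefore
\begin{equation}\label{area}
r^2\,\#\mathcal P\lessapprox|Z| .
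\end{equation}

Because $x_\nu\in E$, we have by \eqref{Edef}
\[
\langle v,\omega_1\rangle^2+\langle v,\omega_2\rangle^2\leq\big(1+|\langle\omega_1,\omega_2\rangle|\big)|v|^2\leq(2-\theta)|v|^2 .
\]
Lemma \ref{L:monotone} then gives
\[
(\partial_{s_1}+\partial_{s_2})F(v,v)\leq-e^{-CT}\theta\,|v|^2\qquad\text{for all }v .
\]
By the min-max principle, each of the $d$ ordered eigenvalues of $F(s_1+t,s_2+t)$ decreases in $t$ at a rate of at least $e^{-CT}\theta$. So $Z$ meets each line parallel to the diagonal in a set of length $\lessapprox r$, and $|Z|\lessapprox r$. Together with \eqref{area}, this proves \eqref{matrix}.

\subsubsection{Conclusion}
For each $x,\nu,Q_3,Q_4$, the bound \eqref{matrix} gives
\[
\sum_{Q_1,Q_2}G(Q_1,Q_2)\,|u_{Q_1}(x)|\,|u_{Q_2}(x)|\lessapprox r^{-\frac12}\sum_Q|u_Q(x)|^2 .
\]
Multiply by $\chi_\nu|u_{Q_3}u_{Q_4}|$, sum over $Q_3$, $Q_4$ and $\nu$, and integrate. By \eqref{cells}, the degenerate terms in \eqref{expand} contribute
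\[
\lessapprox r^{-\frac12}\cdot\Lambda^2\cdot r\Lambda/\mu=r^{\frac12}\Lambda^3/\mu .
\]
Adding \eqref{nondeg}, we obtain
\[
\int_E|Sh_1\,Sh_2|^2\,dx\lessapprox\big(r^{-N_0}\lambda^{-\frac12}+r^{\frac12}\big)\Lambda^4/\mu .
\]
The choice $r=\lambda^{-1/(2N_0+1)}$ proves Proposition \ref{P:fourth} with $\kappa=1/(4N_0+2)$. \qed

\section{The role of the curvature hypothesis}\label{S:other}

The sign of the curvature entered only through \S\ref{SS:facts}. In particular, the proof of Lemma \ref{L:monotone} needs only bounded curvature and the absence of conjugate points. The size of the gain is decided by \eqref{cover}: what we proved is
\[
\|\rho(T(\lambda-P))\|_{L^2(M)\to L^p(M)}^2\lesssim\frac{\lambda^{2\delta(p,d)}}{T}\sum_{0\leq k\leq T+1}\eta_k^{1-\frac2p},
\]
where $\eta_k$ bounds the amplitude of a single spherical wave on $\tilde M$ at distance $k$.

\begin{remark}
This bound gives a gain only when $\eta_k$ decays, at least on average. A decay hypothesis of the same kind appears in \cite[Theorem 5.1]{BS19}. Zhang \cite{Zh} treats all manifolds without conjugate points with no such hypothesis, and we do not reprove that result here.
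\end{remark}

\end{document}
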